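\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\newtheorem{Rm}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\def\p{\partial}
\def\la{\lambda}
\def\bP{\vec{\Phi}}
\def\bbe{\vec{e}}
\def\bbf{\vec{f}}
\def\bu{\vec{u}}
\def\bv{\vec{v}}
\def\vP{\vec{P}}
\def\vQ{\vec{Q}}
\def\vR{\vec{R}}
\def\vT{\vec{T}}
\def\vX{\vec{X}}
\def\vY{\vec{Y}}

\begin{document}
\title{The sharp lower bound for the frame energy of immersed tori
via three families of closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract :} {\it Mondino and Rivi\`ere proved that a moving frame on a
torus immersed in $\R^m$ has energy at least $2\pi^2$, and that only the
Clifford torus with a flat frame attains this value. We give a short proof
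which treats all conformal classes at once and uses no estimate on the Willmore
functional. After uniformization, the inequality follows from Fenchel's theorem
in three lattice directions, integration by parts and the Cauchy--Schwarz
inequality. The argument gives the stronger bound $\pi^2(b+1/b)$, where $b$ is
the imaginary part of the reduced modulus of the torus.}
\medskip

\noindent{\bf Math. Class.} 53A05, 53A07, 53C42, 49Q10.

\section{Introduction}

This note is concerned with the least Dirichlet energy that a tangent frame on
an immersed torus can have. Frames of controlled energy are a standard tool for
constructing conformal coordinates with estimates (see the book of H\'elein
\cite{Hel}). Their energy was studied as a functional on tori in $\R^m$ by
Mondino and Rivi\`ere \cite{MR}, whose main inequality is a counterpart of the
Willmore conjecture. Our aim is to prove that inequality, with its equality
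case, by elementary means.
\medskip

We begin with the definitions. Let $\bP:\T^2\to\R^m$, $m\geq3$, be a smooth
immersion of the oriented torus and let $g$ be the induced metric. A
\emph{moving frame} along $\bP$ is a pair $\bbe=(\bbe_1,\bbe_2)$ of smooth maps
$\T^2\to\R^m$ forming at each point a positive orthonormal basis of the tangent
plane. Its \emph{frame energy} is
\begin{equation}\label{eq:F}
\F(\bP,\bbe):=\frac14\int_{\T^2}\left(|d\bbe_1|_g^2+|d\bbe_2|_g^2\right)dvol_g .
\end{equation}
By the Uniformization Theorem, $g$ is conformal to a flat metric, unique up to
scale. We fix the scale so that the shortest closed geodesic has length one, and
we call $b$ the resulting flat area. Equivalently, $b$ is the imaginary part of
the modulus of $(\T^2,g)$ in the usual fundamental domain; it is denoted by
$\tau_2$ in \cite{MR}. Everything will follow from one estimate.

\begin{Prop}\label{prop:b}
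Every smooth immersion $\bP:\T^2\to\R^m$ and every moving frame $\bbe$ along it
satisfy
\begin{equation}\label{eq:b}
\F(\bP,\bbe)\geq\pi^2\left(b+\frac1b\right).
\end{equation}
\end{Prop}

For each $b\geq1$, the product of two circles of radii $1$ and $b$, with its
product frame, gives equality. Since \eqref{eq:b} implies $b\leq\F/\pi^2$, it
contains the compactness of conformal classes under an energy bound,
\cite[Proposition 1]{MR}. Since $b+1/b\geq2$, it also contains the inequality in
the following theorem, which is \cite[Theorem 1]{MR}.

\begin{Th}[Mondino--Rivi\`ere]\label{thm:LB}
For every $m\geq3$, every smooth immersion $\bP:\T^2\to\R^m$ and every moving
frame $\bbe$ along $\bP$,
\[
\F(\bP,\bbe)\geq2\pi^2 .
\]
Equality occurs exactly when $m\geq4$, the map $\bP$ is, up to isometries and
dilations of $\R^m$, a diffeomorphism onto the Clifford torus
$S^1\times S^1\subset\R^4\subset\R^m$, and $\bbe$ is a constant rotation of the
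frame tangent to the two circle factors.
\end{Th}

Let us compare with the earlier proofs. They all use the inequality
$\F(\bP,\bbe)\geq W(\bP)$, where $W$ is the Willmore energy.

The closest one is the original proof in \cite{MR}. There Fenchel's theorem is
applied along the two generators of the period lattice, which leads to
\eqref{eq:b} with an extra factor, smaller than one unless the lattice is
rectangular. That bound falls below $2\pi^2$ in part of the moduli space. This
part is then shown to lie in the region where the conformal volume estimates of
Li--Yau \cite{LY} and Montiel--Ros \cite{MonRos} give $W\geq2\pi^2$, and the
same estimates enter the discussion of equality.

Alternatively, one can appeal to the Willmore conjecture itself. For $m=3$ it
was proved by Marques and Neves \cite{MN} by min-max theory. For all $m$ it is
the subject of the recent preprint of Ni and Wang \cite{NW}, which uses
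\cite{LY} for $b\leq1$, and conformal balancing followed by separate estimates
in three further ranges of $b$. These results are deeper than Theorem
\ref{thm:LB}, and their proofs are much longer.
\medskip

We keep two ideas from \cite{MR}: passing to the coordinate frame, and applying
Fenchel's theorem to the images of flat closed geodesics. Both are proved below
(Lemmas \ref{lm:frame} and \ref{lm:lines}). The new step is to use all
\emph{three} sides of a lattice triangle, with weights which cancel the shear of
the lattice. The loss in the estimate then disappears. As a result we need no
conformal volume, no eigenvalue estimate and no subdivision of the moduli space,
and the second fundamental form never appears.

\begin{Rm}
If $g$ is flat and $\bbe$ is parallel, then $\F=W$, and \eqref{eq:b} becomes an
inequality which Li and Yau \cite{LY} obtained by Fourier series (see \cite{NWX}
for flat tori of higher dimension). For tori in $S^3$ of rectangular conformal
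type, a related frame energy was bounded from below by Topping
\cite[Theorem 6]{Top} through integral geometry.
\end{Rm}

The other theorems of \cite{MR}, on the regularity of critical points and on
minimizers in regular homotopy classes, are not discussed here.
\medskip

Section \ref{Sec:LB} contains the proofs: the reductions are in Subsection
\ref{ss:red}, the estimate in Subsection \ref{ss:est} and the equality case in
Subsection \ref{ss:rig}, which closes with a remark on weak immersions. The
Appendix recalls a short proof of Fenchel's theorem.

\section{The lower bound and its equality case in $\R^m$}\label{Sec:LB}

\subsection{Reduction to the coordinate frame of a flat torus}\label{ss:red}

\emph{Reduction 1: the lattice.} By uniformization, after an orientation
preserving reparametrization, $\bP$ is a conformal immersion of a flat torus
$\Sigma=\R^2/\Gamma$. Rotating and dilating $\R^2$, we arrange that $(1,0)$ is a
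shortest nonzero vector of $\Gamma$. Then
\begin{equation}\label{eq:lattice}
\Gamma=\Z\,(1,0)+\Z\,(a,b),\qquad 0\leq a<1,\qquad b\geq\frac{\sqrt3}{2}.
\end{equation}
The last inequality holds because $(a,b)$ and $(a-1,b)$ both have length at
least $1$, and one of them has first coordinate in $[-\frac12,\frac12]$.

We identify functions on $\Sigma$ with $\Gamma$-periodic functions of
$(x_1,x_2)\in\R^2$. We write $\p_j=\p/\p x_j$ and denote by $\|\cdot\|$ the
$L^2$ norm on $\Sigma$ for the flat measure $dx$, whose total mass is $b$. The
Dirichlet integral is conformally invariant, so
$4\F(\bP,\bbe)=\|\nabla\bbe_1\|^2+\|\nabla\bbe_2\|^2$.
\medskip

\emph{Reduction 2: the frame.} Define the conformal factor $\la$ and the
\emph{coordinate frame} $\bbf=(\bbf_1,\bbf_2)$ by
\[
\p_j\bP=e^{\la}\bbf_j,\qquad|\bbf_j|=1 .
\]
Taking the scalar product of $\p_2(e^\la\bbf_1)=\p_1(e^\la\bbf_2)$ with $\bbf_2$
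and with $\bbf_1$, we find
\begin{equation}\label{eq:la}
\p_1\la=\bbf_2\cdot\p_2\bbf_1,\qquad\p_2\la=\bbf_1\cdot\p_1\bbf_2 .
\end{equation}
Any moving frame has the form
\[
\bbe_1=\cos\theta\,\bbf_1+\sin\theta\,\bbf_2,\qquad
\bbe_2=-\sin\theta\,\bbf_1+\cos\theta\,\bbf_2
\]
for a smooth $\theta:\R^2\to\R$. The function $\theta$ need not be periodic, but
$\nabla\theta$ is.

\begin{Lm}\label{lm:frame}
One has $\F(\bP,\bbe)=\F(\bP,\bbf)+\frac12\|\nabla\theta\|^2$.
\end{Lm}

\begin{proof}
Differentiating, and using $\bbf_1\cdot\nabla\bbf_2=-\bbf_2\cdot\nabla\bbf_1$
together with \eqref{eq:la},
\begin{align*}
|\nabla\bbe_1|^2+|\nabla\bbe_2|^2
&=|\nabla\bbf_1+\bbf_2\nabla\theta|^2+|\nabla\bbf_2-\bbf_1\nabla\theta|^2\\
&=|\nabla\bbf_1|^2+|\nabla\bbf_2|^2+2|\nabla\theta|^2
+4(\p_1\la\,\p_2\theta-\p_2\la\,\p_1\theta).
\end{align*}
The last bracket is the divergence of the periodic field
$(\la\,\p_2\theta,-\la\,\p_1\theta)$, so its integral over $\Sigma$ vanishes.
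\end{proof}

\subsection{Proof of Proposition \ref{prop:b}: Fenchel's theorem in three
directions}\label{ss:est}

Set
\[
\vP:=\p_1\bbf_1,\qquad\vQ:=\p_2\bbf_2,\qquad\vR:=\p_2\bbf_1+\p_1\bbf_2,\qquad
D:=\|\p_2\bbf_1\|^2+\|\p_1\bbf_2\|^2,
\]
so that $4\F(\bP,\bbf)=\|\vP\|^2+\|\vQ\|^2+D$. We have
\begin{equation}\label{eq:D}
\|\vR\|^2\leq2D,\qquad
2\int_\Sigma\vP\cdot\vQ\,dx=2\int_\Sigma\p_2\bbf_1\cdot\p_1\bbf_2\,dx\leq D,
\end{equation}
where the equality comes from integrating by parts twice.

\begin{Lm}\label{lm:lines}
For every nonzero $w=(w_1,w_2)\in\Gamma$,
\[
\|w_1^2\,\vP+w_1w_2\,\vR+w_2^2\,\vQ\|^2\geq4\pi^2b\,|w|^2 .
\]
\end{Lm}

\begin{proof}
Put $\vec K:=w_1^2\vP+w_1w_2\vR+w_2^2\vQ$. For $x\in\Sigma$, the curve
$t\mapsto\bP(x+tw)$ is regular and $1$-periodic. Its unit tangent is
$\vT(t)=|w|^{-1}(w_1\bbf_1+w_2\bbf_2)(x+tw)$, whence
$\vT'(t)=|w|^{-1}\vec K(x+tw)$. By Fenchel's theorem (Lemma \ref{lm:Fenchel})
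and the Cauchy--Schwarz inequality,
\[
4\pi^2\leq\left(\int_0^1|\vT'|\,dt\right)^2
\leq\frac1{|w|^2}\int_0^1|\vec K(x+tw)|^2\,dt .
\]
Now integrate over $x\in\Sigma$ and use the translation invariance of $dx$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop:b}.}
We apply Lemma \ref{lm:lines} to $(1,0)$, $(a,b)$ and $(a-1,b)$. The first
vector gives
\begin{equation}\label{eq:P}
4\pi^2b\leq\|\vP\|^2 .
\end{equation}
The other two give lower bounds for the squared norms of
\[
\vX:=a^2\vP+ab\,\vR+b^2\vQ,\qquad\vY:=(1-a)^2\vP-(1-a)b\,\vR+b^2\vQ ,
\]
which we average with weights $1-a$ and $a$. Let $p:=a(1-a)\in[0,\frac14]$.
Since $(1-a)a^2+a(1-a)^2=p$ and
\[
(1-a)\|\vX\|^2+a\|\vY\|^2=\|(1-a)\vX+a\vY\|^2+p\,\|\vX-\vY\|^2,
\]
the average reads
\begin{equation}\label{eq:avg}
4\pi^2b\,(p+b^2)\leq\|p\vP+b^2\vQ\|^2+p\,\|(2a-1)\vP+b\vR\|^2 .
\end{equation}
By \eqref{eq:D}, the first term on the right satisfies
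\[
\|p\vP+b^2\vQ\|^2\leq p^2\|\vP\|^2+b^4\|\vQ\|^2+p\,b^2D .
\]
For the second we use Cauchy--Schwarz, then $(2a-1)^2=1-4p$ and \eqref{eq:D}:
\begin{align*}
p\,\|(2a-1)\vP+b\vR\|^2
&\leq\left((2a-1)^2+3p\right)\left(p\|\vP\|^2+\tfrac13b^2\|\vR\|^2\right)\\
&\leq(1-p)\left(p\|\vP\|^2+\tfrac23b^2D\right).
\end{align*}
In the sum of these two bounds, the coefficient of $b^2D$ is
$\frac{2+p}3\leq\frac34$. Hence
\[
4\pi^2b\,(p+b^2)\leq p\|\vP\|^2+b^4\|\vQ\|^2+\tfrac34b^2D .
\]
Add to this \eqref{eq:P} multiplied by $b^4-p$, which is positive because
$b^4\geq\frac9{16}$, and divide by $b^4$:
\[
4\pi^2\left(b+\frac1b\right)\leq\|\vP\|^2+\|\vQ\|^2+\frac{3}{4b^2}\,D .
\]
In view of Lemma \ref{lm:frame}, this says that
\begin{equation}\label{eq:main}
\F(\bP,\bbe)\geq\pi^2\left(b+\frac1b\right)
+\frac14\left(1-\frac3{4b^2}\right)D+\frac12\|\nabla\theta\|^2 .
\end{equation}
As $b^2\geq\frac34$, the last two terms are nonnegative.\hfill$\Box$

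\begin{Rm}
The weights $1-a$ and $a$ are those for which the mean of $(a,b)$ and $(a-1,b)$
is $(0,b)$. This vector is orthogonal to $(1,0)$, but in general it is not in
$\Gamma$. Up to the factor $b$, they are the classical cotangent weights of the
two slanted sides of the triangle with vertices $(0,0)$, $(1,0)$, $(a,b)$.
\end{Rm}

\subsection{Proof of Theorem \ref{thm:LB}: the equality case}\label{ss:rig}

The lower bound follows from \eqref{eq:main} and $b+1/b\geq2$. Suppose that
$\F(\bP,\bbe)=2\pi^2$. Then \eqref{eq:main} forces $b=1$, and therefore $D=0$
and $\nabla\theta=0$. In particular $\bbe$ is a constant rotation of $\bbf$.

Since $D=0$, on $\R^2$ we have $\bbf_1=\bbf_1(x_1)$ and $\bbf_2=\bbf_2(x_2)$,
and $\la$ is constant by \eqref{eq:la}. Invariance under $(1,0)$ and $(a,1)$
shows that both $\bbf_j$ are $1$-periodic and that $\bbf_1(t+a)=\bbf_1(t)$.
Each $\bbf_j$ has mean zero, because $\p_j\bP=e^\la\bbf_j$ and $\bP$ is bounded.
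Moreover
\[
\int_0^1|\bbf_1'|^2\,dt+\int_0^1|\bbf_2'|^2\,dt=4\F(\bP,\bbf)=8\pi^2 .
\]
Wirtinger's inequality states that a $1$-periodic map $h$ of mean zero satisfies
$\int_0^1|h'|^2\geq4\pi^2\int_0^1|h|^2$, with equality only if $h$ is a
combination of $\cos2\pi t$ and $\sin2\pi t$. As $|\bbf_j|=1$, equality must
hold for both $\bbf_1$ and $\bbf_2$. Thus
\[
\bbf_j(x_j)=-\bu_j\sin2\pi x_j+\bv_j\cos2\pi x_j,\qquad j=1,2,
\]
with constant $\bu_j,\bv_j\in\R^m$. The pair $(\bbf_1(x_1),\bbf_2(x_2))$ is
orthonormal for all $x_1,x_2$, so the four vectors $\bu_1,\bv_1,\bu_2,\bv_2$ are
orthonormal and $m\geq4$. The least period of $\bbf_1$ is $1$, so $a=0$ and
$\Gamma=\Z^2$. Integrating, we obtain for some $\vec c\in\R^m$
\[
\bP(x_1,x_2)=\vec c+\frac{e^\la}{2\pi}\sum_{j=1}^2
\left(\bu_j\cos2\pi x_j+\bv_j\sin2\pi x_j\right).
\]
Up to an isometry and a dilation, this is the standard parametrization of
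$S^1\times S^1$ by $\R^2/\Z^2$, and $\bbf$ is the frame tangent to the two
factors.

Conversely, this immersion has $\|\vP\|^2=\|\vQ\|^2=4\pi^2$ and $D=0$. Hence
$\bbf$ and its constant rotations have energy $2\pi^2$.\hfill$\Box$

\begin{Rm}
It is observed in \cite{MR} that Theorem \ref{thm:LB} extends to $W^{1,2}$
frames along \emph{weak immersions}. These are Lipschitz maps whose induced
metric is uniformly equivalent to a smooth one and whose Gauss map is in
$W^{1,2}$. The proof above covers them too.

In Reduction 1, use the uniformization of weak immersions (see \cite{Hel},
\cite{Riv}): after a bilipschitz reparametrization, $\bP$ is a conformal map in
$W^{2,2}(\Sigma)$ with $\la\in L^\infty\cap W^{1,2}$. Then $\bbf\in W^{1,2}$.
A $W^{1,2}_{loc}$ map from $\R^2$ to the circle has a $W^{1,2}_{loc}$ lift
\cite{BZ}, which provides $\theta$. The integrations by parts in Lemma
\ref{lm:frame} and in \eqref{eq:D} are justified by mollification. In Lemma
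\ref{lm:lines}, the curve is regular and of class $W^{2,2}$ for almost every
$x$, so Lemma \ref{lm:Fenchel} applies to it. The remaining steps are unchanged.
\end{Rm}

\section{Appendix: a classical lemma on closed curves}

The following result is due to Fenchel \cite{Fen} for $m=3$ and to Borsuk
\cite{Bor} in general. The proof is the well known hemisphere argument, for
which see Horn \cite{Horn}.

\begin{Lm}\label{lm:Fenchel}
Let $\vec\gamma:\R/\Z\to\R^m$ be a regular $C^1$ curve whose unit tangent $\vT$
is absolutely continuous. Then $\int_0^1|\vT'|\,dt\geq2\pi$.
\end{Lm}

\begin{proof}
Otherwise, two points $\vec A,\vec B$ divide the closed spherical curve $\vT$
into two arcs, each shorter than $\pi$. For every $t$, the angles $\alpha,\beta$
which $\vT(t)$ makes with $\vec A,\vec B$ then satisfy $\alpha+\beta<\pi$. Hence
$\vT(t)\cdot(\vec A+\vec B)=\cos\alpha+\cos\beta>0$. The periodic function
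$\vec\gamma\cdot(\vec A+\vec B)$ would thus be strictly increasing, which is
impossible.
\end{proof}

\end{document}
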